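# Cellularity for weighted KLRW algebras of types $B$, $A^{(2)}$, $D^{(2)}$: counterexamples and a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathas and Tubbenhauer stated that the weighted KLRW algebras of types $B$, $A^{(2)}_{2e}$, $D^{(2)}_{e+1}$ have homogeneous affine sandwich cellular bases that descend to the cyclotomic quotients. We show that this is false, and that each of the three families contains cyclotomic quotients that are not cellular at all. We then give a short proof of a corrected theorem, for type $B$ with all red strings labeled by the short simple root. In level one this restriction on the label is necessary.

## 1. Introduction

**KLR algebras** [KL, Ro] categorify quantum groups, and their **cyclotomic quotients** categorify highest weight modules [KK]. A cellular basis [GL], or an affine cellular basis [KX], gives direct access to the simple modules of such an algebra. These bases are known for KLR algebras of finite type [KLo] and for cyclotomic quotients of types $A$ and $C$ [HM, EM].

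Webster's **weighted KLRW algebras** $\mathscr W_n^\rho(X)$ [We1] contain the KLR algebras as idempotent truncations. Continuing [MT1], the main theorem of [MT2, Section 5] asserts that in types $B$, $A^{(2)}_{2e}$ and $D^{(2)}_{e+1}$ a certain set of diagrams is a homogeneous affine sandwich cellular basis. The sandwiched algebras are commutative, and the basis is said to descend to the cyclotomic quotient $\mathscr R_n^\rho(X)$.

We do not prove that theorem at full strength, because it is false.

**Theorem A.**

(a) *In all three types, the set in the main theorem of [MT2] is not a basis for $n=2$.*

(b) *Let the level be one, with red label $\rho$, and assume one of the following:*

- *the type is $B$ and $\rho\ne0$;*
- *the type is $A^{(2)}_{2e}$ and $2\le\rho\le e-1$;*
- *the type is $D^{(2)}_{e+1}$ and $(e,\rho)\neq(2,1)$.*

*Then, for some $n$, the cyclotomic KLR algebra has no sandwich cell datum with commutative sandwiched algebras. For $\rho=1$, in type $B$ and in type $D^{(2)}_{e+1}$ with $e\geq3$, this happens for $n=5$, and it also happens for $\mathscr R_5^\rho(X)$.*

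Symmetric polynomials can repair the failure in (a). No change of tableaux, dots or order can repair (b). What we prove instead is the following.

**Theorem B.** *Consider type $B$ with $\rho=(0,\dots,0)$, in any level and over any commutative ring. For every $X$, the algebra $\mathscr W_n^\rho(X)$ has an explicit homogeneous affine sandwich cellular basis. It descends to a graded cellular basis of $\mathscr R_n^\rho(X)$ indexed by shifted multipartitions.*

Hence, in type $B$ and level one, the cyclotomic KLR algebras are cellular for all $n$ if and only if $\rho=0$. We do not decide the labels covered by neither theorem. We also do not decide whether, outside Theorem B, $\mathscr W_n^\rho(X)$ has some affine cell datum that does not descend.

The proof of Theorem B never rewrites a diagram, and it uses no lemma from [MT1, MT2]. Its inputs are the standard basis and polynomial module of a KLR algebra, and the classical dimension count for $U_q^-$.

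The closest earlier work is that of Kleshchev and Loubert [KLo], which contains Theorem B in level zero. The middle of our basis is modeled on theirs. They combine a dimension formula with a spanning argument, whereas we combine it with linear independence. Deforming the algebra to obtain seminormal modules is the idea behind the content systems of Evseev and Mathas [EM]. Our modules are built from the homogeneous modules of Kleshchev and Ram [KR] for the type $D$ quiver that unfolds type $B$. The shuffle calculation follows Leclerc [Le]. Removing ghosts on a tree, and stratifying by the weights between red strings, are due to Webster [We1, We2].

Cartan matrices were used to rule out cellularity of zigzag algebras in [ET]. Failures of cellularity are also discussed in [MT3], which credits Evseev and Kleshchev for affine type $D$ and may overlap with the finite type part of Theorem A(b).

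## 2. Sandwich cellular algebras

Let $R$ be a commutative ring and $A$ a graded $R$-algebra with an antiinvolution $\star$.

**Definition 2.1.** A **graded sandwich cell datum** consists of a poset and, for each element $\lambda$ of it, the following: a finite set $\mathcal T(\lambda)$ with a degree function, a graded algebra $\mathbb S_\lambda$ with a homogeneous basis, and elements $C^f_{ST}\in A$ for $S,T\in\mathcal T(\lambda)$ that are linear in $f\in\mathbb S_\lambda$. Write $A^{>\lambda}$ for the span of the elements attached to all $\mu>\lambda$. We require:

- **(C1)** $C^f_{ST}$ is homogeneous of degree $\deg S+\deg f+\deg T$.
- **(C2)** The $C^f_{ST}$, with $f$ in the chosen bases, form a basis of $A$.
- **(C3)** $aC^f_{ST}\equiv\sum_U C^{r_{US}(a)f}_{UT}\pmod{A^{>\lambda}}$, where $r_{US}(a)\in\mathbb S_\lambda$ does not depend on $f$ or $T$.
- **(C4)** $(C^f_{ST})^\star\equiv C^f_{TS}\pmod{A^{>\lambda}}$.

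The datum is **affine** if every $\mathbb S_\lambda$ is a polynomial ring, and **cellular** if every $\mathbb S_\lambda$ is $R$. All our sandwiched algebras $\mathbb S_\lambda$ are commutative.

**Lemma 2.2.** *Let $A$ be a finite dimensional algebra over an algebraically closed field. Suppose that $a,b,c$ are idempotents such that $aAa$ is local and*
$$\dim aAa=4,\quad \dim aAb=2,\quad \dim bAb=2,\quad \dim bAc=1,\quad aAc=0.$$
*Then $A$ has no sandwich cell datum with commutative sandwiched algebras, graded or not, for any antiinvolution.*

*Proof.* Suppose it has one. Filtering each $\mathbb S_\lambda$ by ideals with one dimensional quotients refines it to a cellular datum, with cell modules $\Delta_\lambda$. We use two facts from [GL, Section 3], for which the congruence in (C4) suffices [GG]. Every simple module occurs exactly once in some cell module, and the Cartan matrix is $D^{\mathsf T}D$, where $D$ is the decomposition matrix.

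For an idempotent $x$ put $x_\lambda=\dim x\Delta_\lambda$. The second fact gives $\dim xAy=\sum_\lambda x_\lambda y_\lambda$. Since $a$ is primitive, the first gives $a_\lambda=1$ for some $\lambda$.

As $\sum b_\lambda^2=2$, there are two indices $\mu,\nu$ with $b_\mu=b_\nu=1$, and all other $b_\lambda$ vanish. As $c_\mu+c_\nu=1$, we may assume $c_\nu=1$. Then $aAc=0$ forces $a_\nu=0$, and $a_\mu+a_\nu=2$ forces $a_\mu=2$. Finally, $\sum a_\lambda^2=4$ forces all other $a_\lambda$ to vanish. So no $a_\lambda$ equals $1$, a contradiction. $\square$

## 3. Reminders about weighted KLRW algebras

### 3A. The algebras without ghosts

The quivers are as follows, where $e\ge2$ and a double arrow points to the shorter root:
$$B:\ 0\Leftarrow1\to2\to\cdots,\qquad A^{(2)}_{2e}:\ 0\Rightarrow1\to\cdots\to e{-}1\Rightarrow e,$$
$$D^{(2)}_{e+1}:\ 0\Leftarrow1\to\cdots\to e{-}1\Rightarrow e.$$
Write $i\cdot j$ for the symmetrized Cartan pairing. The vertices are the **solid letters**. Add **red letters** $\mathsf r_1,\dots,\mathsf r_\ell$ with edges $\rho_m\to\mathsf r_m$, where $\mathsf r_m$ has the same length as $\rho_m$.

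Put $Q_{ij}(u,v)=Q_{ji}(v,u)$ equal to $u-v$ if $i\to j$, to $u-v^2$ if $i\Rightarrow j$, to $0$ if $i=j$, and to $1$ if $i\neq j$ are not joined.

A **word** has $n$ solid letters and contains each red letter once. It is **ordered** if the red letters appear in the order $\mathsf r_1,\dots,\mathsf r_\ell$.

The KLR algebra $H$ is generated by orthogonal idempotents $1_{\mathbf i}$ indexed by words, dots $y_k$ that commute with each other and with the $1_{\mathbf i}$, and crossings $\psi_k$. The other relations are $\psi_k1_{\mathbf i}=1_{s_k\mathbf i}\psi_k$, $\psi_k\psi_l=\psi_l\psi_k$ for $|k-l|>1$, and
$$(\psi_ky_l-y_{s_k(l)}\psi_k)1_{\mathbf i}=\delta_{i_ki_{k+1}}(\delta_{l,k+1}-\delta_{l,k})1_{\mathbf i},\qquad \psi_k^21_{\mathbf i}=Q_{i_ki_{k+1}}(y_k,y_{k+1})1_{\mathbf i},$$
$$(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)1_{\mathbf i}=\delta_{i_ki_{k+2}}\frac{Q_{i_ki_{k+1}}(y_k,y_{k+1})-Q_{i_ki_{k+1}}(y_{k+2},y_{k+1})}{y_k-y_{k+2}}1_{\mathbf i}.$$
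The degrees are $\deg y_k1_{\mathbf i}=i_k\cdot i_k$ and $\deg\psi_k1_{\mathbf i}=-i_k\cdot i_{k+1}$. The antiinvolution $\star$ fixes the generators.

Let $\widetilde A=\bigoplus 1_{\mathbf i}H1_{\mathbf j}$, summed over ordered words. The dot $z_m$ on the string $\mathsf r_m$ is central. The **KLRW algebra** is $A=\widetilde A/(z_1,\dots,z_\ell)$. Its **cyclotomic quotient** $\bar A$ is obtained by killing every $1_{\mathbf i}$ whose word begins with a solid letter.

Truncating $\bar A$ to the words that begin with $\mathsf r_1\cdots\mathsf r_\ell$ gives the cyclotomic KLR algebra $H^\Lambda_n$, where $\Lambda=\sum_m\Lambda_{\rho_m}$ [We2, Section 4].

### 3B. A basis and a polynomial module

The following facts hold for arbitrary polynomials with $Q_{ij}(u,v)=Q_{ji}(v,u)$ and $Q_{ii}=0$, over any commutative ring [Ro, Section 3.2].

**Standard basis.** For any choice of reduced expressions, the elements $\psi_wy_1^{a_1}y_2^{a_2}\cdots1_{\mathbf i}$ form a basis of $H$.

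**Polynomial module.** Order the letters. Put $P_{ij}=Q_{ij}$ if $i$ is larger than $j$, and $P_{ij}=1$ if $i$ is smaller. Then $H$ acts on $\bigoplus_{\mathbf i}R[y]1_{\mathbf i}$, with dots acting by multiplication and
$$\psi_k(f1_{\mathbf i})=\begin{cases}\dfrac{s_kf-f}{y_k-y_{k+1}}\,1_{\mathbf i}&\text{if }i_k=i_{k+1},\\[2mm] P_{i_ki_{k+1}}(y_{k+1},y_k)\,(s_kf)\,1_{s_k\mathbf i}&\text{otherwise.}\end{cases}$$

### 3C. Removing the ghosts

Our quivers are trees, so there are real numbers $\tau_i$ such that $\tau_j-\tau_i$ is the ghost shift of each edge from $i$ to $j$. Take a weighted diagram and move every solid or red $i$-string $\tau_i$ units to the left. Then erase the ghosts and read from right to left.

A ghost $i$-string crosses a solid $j$-string exactly when the moved strings cross. Crossings of equally labeled strings are unchanged, and all other crossings have trivial relations. Up to the usual sign conventions, the weighted relations therefore become those of Section 3A. This is Webster's observation [We1].

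Thus each idempotent diagram $\mathbf p$ determines an ordered word $\mathbf i(\mathbf p)$, where the red strings are numbered as they are read, and
$$1_{\mathbf p}\mathscr W_n^\rho(X)1_{\mathbf p'}\cong1_{\mathbf i(\mathbf p)}A1_{\mathbf i(\mathbf p')},\qquad 1_{\mathbf p}\mathscr R_n^\rho(X)1_{\mathbf p'}\cong1_{\mathbf i(\mathbf p)}\bar A1_{\mathbf i(\mathbf p')}.\tag{3.1}$$
These isomorphisms respect multiplication, degrees and $\star$.

## 4. The obstructions

In this section $R$ is an integral domain, as in [MT2].

### 4A. The proposed basis

*Proof of Theorem A(a).* The proposed elements are $D_S^\star y^{\mathbf a}y^{\mathbf f}1^y_\lambda D_T$. Here $S,T$ are tableaux of shape $\lambda$, and $\mathbf f$ runs over a finite set. The exponents $\mathbf a$ are arbitrary on the affine nodes of $\lambda$ and zero on the other nodes.

Consider shapes with two nodes, both of residue $1$. The index set of [MT2] adds each affine node in the leftmost possible place, so exactly one such shape $\lambda$ has two affine nodes. For this shape $\mathbf f=0$, since finite dots require two residues joined by a double edge. Let $s$ be the number of its tableaux $T$ for which $D_T$ has $1_\lambda$ at both ends.

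Let $d$ be the degree of a dot on a $1$-string. Multiply the graded rank of $1_\lambda\mathscr W_2^\rho(X)1_\lambda$ by $(1-q^d)^2$ and let $q\to1$. The standard basis gives $2$, one for each permutation. The proposed basis gives $s^2$, because all other shapes contribute poles of order at most one. But $2$ is not a square. $\square$

### 4B. The cyclotomic quotients

*Proof of Theorem A(b).* A cell datum survives base change, so we may work over an algebraically closed field.

Let $v$ be the highest weight vector of the integrable Kac–Moody module $V(\Lambda)$, where $\Lambda=\Lambda_\rho$. Give this module the symmetric form with $(v,v)=1$ for which $E_i$ and $F_i$ are adjoint. For a sequence $\mathbf i$ of solid letters put $F_{\mathbf i}=F_{i_n}\cdots F_{i_1}$. The categorification theorem [KK] gives
$$\dim1_{\mathbf i}H_n^\Lambda1_{\mathbf j}=(F_{\mathbf i}v,F_{\mathbf j}v);\tag{4.1}$$
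see [OP, Proposition 3.3] or [HS, Section 3].

Call $\mathbf i$ **tight** if each $F_{i_k}$ is applied to a vector on which $h_{i_k}$ acts by $1$. Then $F_{\mathbf i}v$ is an extremal vector of norm $1$. In particular, $E_j$ kills it whenever $h_j$ acts on it nonnegatively.

*Step 1: a prefix.* After possibly reversing the numbering of the vertices, we arrange that
$$\alpha_1(h_0)=-2,\qquad\alpha_0(h_1)=\alpha_2(h_1)=-1,\qquad\alpha_2(h_0)=0,$$
and we find a sequence $\pi$ such that $\pi12$ is tight and $h_0F_\pi v=0$.

Put $\pi_k=(k,k-1,\dots,2,\ k+1,k,\dots,3)$, with $\pi_1$ empty. Suppose the vertices $0,\dots,k+1$ form a diagram of type $B$, with $\alpha_0=\epsilon_0$ and $\alpha_i=\epsilon_i-\epsilon_{i-1}$. There $\Lambda_k$ restricts to $\epsilon_{k+1}+\epsilon_k$, and $\pi_k$ moves this weight one step at a time to $\epsilon_2+\epsilon_1$. This gives the following choices.

- In type $B$, and in type $D^{(2)}_{e+1}$ with $1\le\rho\le e-2$, take $\pi=\pi_\rho$.
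- In type $A^{(2)}_{2e}$, and in type $D^{(2)}_{e+1}$ with $\rho=e-1\ge2$, reverse the numbering and take $\pi=\pi_{e-\rho}$.
- In type $D^{(2)}_{e+1}$ with $\rho\in\{0,e\}$, we may assume $\rho=e$. If $e=2$, take $\pi=(2)$. If $e\ge3$, take $\pi=(e,e-1,e)\pi_{e-2}$. The first three letters are tight and lead to a weight that agrees with $\Lambda_{e-2}$ on $h_0,\dots,h_{e-1}$.

*Step 2: five inner products.* Put $u_0=F_\pi v$, $u_1=F_1u_0$ and $u_2=F_2u_1$. The eigenvalues of $(h_0,h_1)$ on these vectors are $(0,1)$, $(2,-1)$ and $(2,0)$. As the vectors are extremal,
$$E_0u_1=E_0u_2=E_1u_2=0,\qquad F_0u_0=F_1u_2=0,\qquad E_1u_1=u_0,\qquad E_2u_2=u_1.$$
With $F_0^{(2)}=F_0^2/2$, define
$$\mathsf a=F_0F_1F_0u_2,\qquad\mathsf b=F_1F_0^{(2)}u_2,\qquad\mathsf c=F_2F_1F_0^{(2)}u_1.$$
If $E_ix=0$ and $h_ix=hx$, then $(F_ix,F_ix)=h(x,x)$. This gives the following values.

- We have $E_1F_0u_2=0$ and $E_0F_1F_0u_2=2F_1u_2=0$. So $(\mathsf a,\mathsf a)=2\cdot1\cdot2=4$.
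- The vector $F_0^{(2)}u_2$ has norm $1$ and $h_1$-eigenvalue $2$, and $E_1$ kills it. So $(\mathsf b,\mathsf b)=2$.
- We have $E_0\mathsf b=F_1F_0u_2$, which has norm $2$. So $(\mathsf a,\mathsf b)=2$.
- We have $E_2\mathsf b=F_1F_0^{(2)}u_1$, which is extremal of norm $1$. So $(\mathsf b,\mathsf c)=1$.
- The vector $F_0u_1$ has $h_1$-eigenvalue $0$, and $E_1F_0u_1=F_0u_0=0$. Hence $F_1F_0u_1=0$. So $E_2\mathsf a=F_0F_1F_0u_1=0$ and $(\mathsf a,\mathsf c)=0$.

*Step 3: the idempotents.* Let $a=1_{\pi12010}$. The nil-Hecke relations on the two adjacent zeros split each of $1_{\pi12001}$ and $1_{\pi10012}$ into two isomorphic idempotents. Let $b$ and $c$ be one of each. By (4.1) and Step 2, the five dimensions in Lemma 2.2 hold.

It remains to see that $aH^\Lambda_na$ is local. For every prefix $\mathbf ji$ of $\pi12010$ we have $E_iF_{\mathbf j}v=0$. By (4.1), $1_{\mathbf j'i}H^\Lambda1_{\mathbf j}=0$ for all $\mathbf j'$. A standard basis diagram from $\mathbf ji$ to itself that moves the last string can be chosen to factor through such a space, so it vanishes. By induction, $aH^\Lambda_na$ is generated by dots. Dots have positive degree and the algebra is finite dimensional, so it is local. Now Lemma 2.2 applies.

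*Step 4: the weighted algebra.* For $\rho=1$, in type $B$ or in type $D^{(2)}_{e+1}$ with $e\geq3$, the prefix $\pi$ is empty. With the residues displayed in [MT2], the sequences $12010$, $12001$ and $10012$ are the row readings of the partitions $(2,2,1)$, $(2,1^3)$ and $(1^5)$. Removing the ghosts from the idempotent diagrams of these partitions gives these sequences, preceded by $\mathsf r_1$. By (3.1), Lemma 2.2 also applies to $\mathscr R_5^\rho(X)$. $\square$

## 5. The strategy

From now on the type is $B$ and $\rho=(0,\dots,0)$. The proof of Theorem B has three steps.

(a) We deform the algebra so that each shape $\lambda$ carries a module $V_\lambda$ whose basis is indexed by tableaux.

(b) A proposed basis element of shape $\lambda$ kills $V_\mu$ for $\mu<\lambda$ and acts on $V_\lambda$ as a multiple of a matrix unit. This gives linear independence.

(c) A shuffle identity shows that each degree contains the correct number of elements.

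The cell ideals are then annihilators of modules, from which the cell axioms follow at once.

## 6. The bases

### 6A. Partition combinatorics

Write $\alpha_0=\epsilon_0$ and $\alpha_i=\epsilon_i-\epsilon_{i-1}$, with $\epsilon_i\cdot\epsilon_j=2\delta_{ij}$. A red letter pairs with the solid letters as $-\frac12\sum_i\epsilon_i$ does. Order the letters by
$$0\succ1\succ2\succ\cdots\succ\mathsf r_1\succ\cdots\succ\mathsf r_\ell,$$
and order words lexicographically.

**Definition 6.1.** A **piece** is a poset of **nodes**, each labeled by a letter called its **residue**. There are two kinds.

(a) A **row** consists of the first $L$ terms of
$$j,\ j-1,\ \dots,\ 1,\ 0,\ 0,\ 1,\ \dots,\ j-1,$$
where $j\ge0$ and $1\le L\le2j+1$. Its nodes increase from left to right, except that the two zeros are incomparable.

(b) A **shifted diagram** in component $m$ is given by a strict partition $\mu$, possibly empty. It has a least node of residue $\mathsf r_m$. It also has nodes $(a,b)$ of residue $b-a$, for $a\le b<a+\mu_a$, ordered componentwise.

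A **shape** $\lambda$ is a multiset of rows together with one shifted diagram in each component, with $n$ solid nodes in total. A **tableau** $T$ lists the nodes of $\lambda$ in an order compatible with every piece. Its residues form a word $\mathbf i(T)$, and $T$ is **standard** if this word is ordered.

The rows starting at $j$ have weights $\epsilon_j$ and $\epsilon_j\pm\epsilon_i$ for $i<j$. So rows correspond bijectively to positive roots.

Let $T^\lambda$ be the following tableau. First list the rows from left to right, by increasing $j$, with longer rows first when $j$ is equal. Then list the shifted diagrams in order, each in the way that gives its largest word. Put $\mathbf i_\lambda=\mathbf i(T^\lambda)$ and $1_\lambda=1_{\mathbf i_\lambda}$.

Let $G_\lambda$ be the group of place permutations generated by exchanging two equal rows of $T^\lambda$ and by exchanging the two zeros of a row.

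**Lemma 6.2.** *The word $\mathbf i_\lambda$ is the largest word of a tableau of shape $\lambda$. The tableaux with this word are the $gT^\lambda$ for $g\in G_\lambda$. Moreover, $\mathbf i_\lambda$ determines $\lambda$.*

*Proof.* A tableau with the largest word must always take an available node with the largest letter. In each piece the first letter is strictly smaller than all the others. Hence such a tableau finishes each piece before starting another, and it takes the pieces in weakly decreasing order of first letters.

Among rows with the same first letter, longer rows must come first, since continuing a row beats starting a new piece. Distinct tableaux of a shifted diagram have distinct words. The only remaining freedom is $G_\lambda$.

Finally, cutting $\mathbf i_\lambda$ before each letter that is $\preceq$ all earlier letters recovers the pieces. $\square$

For shapes of the same weight, write $\lambda>\mu$ if $\mathbf i_\lambda\succ\mathbf i_\mu$. Shapes of different weights are incomparable and belong to different direct summands of the algebra.

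Factor each permutation as $w=w'w''$, where $w''$ preserves the set of places of each piece of $T^\lambda$ and $w'$ shuffles the pieces. Choose reduced expressions so that $\psi_w=\psi_{w'}\psi_{w''}$. For a tableau $T=wT^\lambda$ put $\psi_T=\psi_w1_\lambda$ and $\deg T=\deg\psi_T$.

### 6B. The sandwiched part

Consider a class of $m$ equal rows of weight $\beta$, numbered $k=1,\dots,m$. Let $\xi_k$ be the dot on the first zero of the $k$th row, or on its first node if it has no zero.

- If the rows have two zeros, let $\zeta_k$ be the dot on the first node of the $k$th row, and put $N_k=2k$.
- Otherwise, put $\zeta_k=\xi_k$ and $N_k=k$.

In both cases $\deg\zeta_k=\beta\cdot\beta$ and $N_k\deg\xi_k=k\,\beta\cdot\beta$. Taking products over all classes, define
$$\mathbb S_\lambda=\bigotimes R[\zeta_1,\dots,\zeta_m]^{\mathfrak S_m},\qquad y_\lambda=\prod\xi_k^{N_k-1},\qquad D_\lambda=\deg y_\lambda.$$
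The algebra $\mathbb S_\lambda$ is a polynomial ring in elementary symmetric functions. We give it the corresponding monomial basis.

Crossing two equal rows has degree $-\beta\cdot\beta$, and crossing two zeros has degree $-2$. Therefore
$$p_\lambda:=\sum_{g\in G_\lambda}q^{\deg\psi_g1_\lambda}=\prod\ \sum_{0\le a<N_k}q^{-a\deg\xi_k}.\tag{6.1}$$
The identity is the only element of $G_\lambda$ of degree $0$. The longest element $w_\lambda$, which is an involution, is the only one of the minimal degree $-D_\lambda$.

### 6C. The basis theorem

For $f\in\mathbb S_\lambda$ and standard tableaux $S,T$ of shape $\lambda$, put
$$\mathbf m_\lambda=y_\lambda\psi_{w_\lambda}y_\lambda1_\lambda,\qquad C^f_{ST}=\psi_S\,f\,\mathbf m_\lambda\,\psi_T^\star.$$

**Theorem 6.3.** *Over any commutative ring, the $C^f_{ST}$ give a graded affine sandwich cell datum for $A$, in which $T$ has degree $\deg T+D_\lambda/2$. The elements whose shape contains a row span the kernel of $A\to\bar A$. The remaining elements, $\psi_S1_\lambda\psi_T^\star$, form a graded cellular basis of $\bar A$.*

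Each $C^f_{ST}$ lies in $1_{\mathbf i(S)}A1_{\mathbf i(T)}$. So Theorem B follows from (3.1), on replacing tableaux by the pairs $(\mathbf p,T)$ with $\mathbf i(T)=\mathbf i(\mathbf p)$. These sets of pairs are finite if $X$ is. The same truncation gives bases of the KLR algebras and of $H_n^{\ell\Lambda_0}$.

**Example 6.4.** Let $\ell=0$ and take the weight $2\alpha_0+\alpha_1$. The shapes are $\{100\}<\{0,10\}<\{0,0,1\}$. The graded rank of $1_{100}A1_{100}$ is
$$\frac{1+q^{-2}}{(1-q^2)^2(1-q^4)}.$$
The three shapes contribute this rank multiplied by $(1-q^2)(1-q^4)$, by $q^2(1+q^2)(1-q^4)$ and by $q^8$, respectively. These three polynomials add up to $1$.

## 7. Proof of cellularity

Introduce a variable $t$ of degree $2$ and replace $Q_{10}$ by $u-v(v-t)$. From now on $H$ and $\widetilde A$ are defined over $\mathbb Z[t]$ with this polynomial.

We prove Theorem 6.3 for $\widetilde A$, with sandwiched algebras $\widetilde{\mathbb S}_\lambda=\mathbb S_\lambda[t,z_1,\dots,z_\ell]$. Setting the central elements $t$ and $z_m$ to zero and changing the base ring then gives the theorem for $A$.

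### 7A. Modules on tableaux

Fix a field $\Bbbk$, extend scalars to it, and fix a shape $\lambda$. Let $\mathcal O$ be the polynomial ring over $\Bbbk$ in $t$ and one variable $x$ for each piece. The variable $x$ has degree $4$ for rows without a zero, and degree $2$ for all other pieces. Let $K$ be the fraction field of $\mathcal O$.

Give each node $u$ a **content** $c_u\in\mathcal O$, using the variable $x$ of its piece.

- In a row without a zero, every node has content $x$.
- In the other rows, the first zero has content $x$ and the second has content $t-x$. All other nodes have content $x(x-t)$.
- In a shifted diagram, the red node has content $x$, and the diagonal nodes have contents $x,t-x,x,\dots$ in turn. All other nodes have content $x(x-t)$.

Two nodes are **linked** if their residues $i,j$ differ and $Q_{ij}$ vanishes at their contents. We need two properties.

**(L1)** Linked nodes are comparable. If one node covers another, then they are linked.

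**(L2)** Two nodes with the same residue and content are comparable, and at least two nodes lie strictly between them.

Different pieces have independent variables, so only nodes of one piece matter. For (L1), note that $Q_{10}$ vanishes at $(x(x-t),x)$ and at $(x(x-t),t-x)$, and that nodes on adjacent diagonals of a shifted diagram are comparable.

For (L2), the two zeros lie between any repeated nonzero residues of a row. In a shifted diagram, $(a,b+1)$ and $(a+1,b)$ lie between $(a,b)$ and $(a+1,b+1)$ when $b>a$. Diagonal nodes of equal content are at least two rows apart. Here we use $x\ne t-x$, which holds in every characteristic.

For nodes $u,u'$ of residues $i,j$ put
$$\gamma(u,u')=\begin{cases}(c_{u'}-c_u)^{-1}&\text{if }i=j,\\ P_{ij}(c_u,c_{u'})&\text{if }i\neq j.\end{cases}$$
By (L1) and (L2), this is defined for neighbors in a tableau, and it is defined and nonzero for incomparable nodes.

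Let $V_\lambda$ have a $K$-basis $v_T$ indexed by all tableaux of shape $\lambda$. Put $v_T=0$ if $T$ is not a tableau. If $u,u'$ occupy places $k,k+1$ of $T$ and have residues $i,j$, define
$$1_{\mathbf i}v_T=\delta_{\mathbf i,\mathbf i(T)}v_T,\qquad y_kv_T=c_uv_T,\qquad\psi_kv_T=\gamma(u,u')\,(v_{s_kT}+\delta_{ij}v_T).\tag{7.1}$$
Make the $v_T$ orthogonal, with $\langle v_T,v_T\rangle=\prod\gamma(u,u')$. The product is over the incomparable pairs such that $u$ precedes $u'$ in $T$.

**Lemma 7.1.** *The formulas (7.1) make $V_\lambda$ an $H$-module. The form is nondegenerate, and $h^\star$ is adjoint to $h$ for all $h\in H$.*

*Proof.* Generators acting on disjoint places clearly commute. Every other relation involves at most three consecutive places. Fix $T$ and three such places. By (L2), the three nodes there have distinct pairs of residue and content.

Evaluate the polynomial module on three strings, over $K$, at the six orderings of these nodes. This gives a six dimensional quotient module. On its basis of characteristic functions the generators act by (7.1), except that no ordering is discarded.

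In this quotient a linked pair can be exchanged in only one direction, since $\gamma$ vanishes in the other. Hence the orderings that keep every linked pair in the same order as $T$ span a subquotient. By (L1), these are exactly the orderings that give tableaux. So the relations hold on $v_T$.

If $s_kT$ is a tableau, then $\gamma(u,u')\langle v_{s_kT},v_{s_kT}\rangle=\gamma(u',u)\langle v_T,v_T\rangle$. Thus every generator is self-adjoint. $\square$

Suppose that $T$ and $wT$ are tableaux. A reduced expression of $w$ then exchanges only incomparable nodes, so
$$\psi_wv_T=\gamma_{w,T}\,v_{wT}+\sum_{w'\text{ shorter than }w}a_{w'}v_{w'T},\qquad\gamma_{w,T}\ne0.\tag{7.2}$$
The scalar $\gamma_{w,T}$ is a product over the inverted pairs, so it does not depend on the reduced expression.

### 7B. Linear independence

**Proposition 7.2.** *There are $v\in1_\lambda V_\lambda$ and $\kappa\in K^\times$ such that $\mathbf m_\lambda$ acts on $V_\lambda$ as $\kappa\langle v,-\rangle v$, and the vectors $\psi_Tv$ form a basis of $V_\lambda$.*

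*Proof.* Put $v_0=v_{T^\lambda}$. By (7.2), the vectors $\psi_Tv_0$ form a basis of $V_\lambda$. Let $M$ be their $\mathcal O$-span, graded so that $\psi_Tv_0$ has degree $\deg T$.

*The lattice $M$ is a graded $H$-module.* By the standard basis, it suffices to show that $\psi_wv_0=0$ when $wT^\lambda$ is not a tableau. In that case $w''T^\lambda$ is not a tableau either. Inside a row, every crossing other than that of the two zeros acts as zero. Inside a shifted diagram, neighbors never have equal residues, so each crossing sends $v_T$ to a multiple of $v_{s_kT}$. Hence $\psi_{w''}v_0=0$.

*The operator $\psi_{w_\lambda}1_\lambda$ has rank one.* By Lemma 6.2, $1_\lambda M$ has the $\mathcal O$-basis $\psi_gv_0$, for $g\in G_\lambda$. Its lowest degree is $-D_\lambda$, and this degree is spanned by $v_1=\psi_{w_\lambda}v_0$. Since $\psi_{w_\lambda}1_\lambda$ has degree $-D_\lambda$, it kills every $\psi_gv_0$ with $g\neq1$.

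The same argument applies to $\psi_{w_\lambda}^\star1_\lambda$, which comes from another reduced expression of $w_\lambda$. It sends $v_0$ to a multiple of $v_1$, and this multiple is $1$ by (7.2). So $\psi_{w_\lambda}1_\lambda$ acts as a self-adjoint operator of rank one, that is, as $\kappa\langle v_1,-\rangle v_1$ with $\kappa\neq0$. With $v=y_\lambda v_1$, this gives the formula for $\mathbf m_\lambda$.

*The vectors $\psi_Tv$ form a basis.* Apply $\psi_{w_\lambda}$ to each $v_{gT^\lambda}$. By (7.2), all coordinates of $v_1$ in the basis $\{v_{gT^\lambda}\}$ are nonzero.

A tableau $gT^\lambda$ is determined by the eigenvalues of the dots $\xi_k$. Within a class, once the eigenvalues of $\xi_m,\dots,\xi_{k+1}$ are fixed, $\xi_k$ has exactly $N_k$ possible eigenvalues. Repeated Lagrange interpolation shows that the monomials $\prod\xi_k^{a_k}$ with $0\le a_k<N_k$ form a basis of the functions on these tableaux. Hence the vectors $\prod\xi_k^{a_k}v_1$ are linearly independent over $K$.

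By (6.1), these vectors have the same degrees as the $\psi_gv_0$. Comparing graded dimensions shows that they form an $\mathcal O$-basis of $1_\lambda M$. The only one of degree $0$ is $v$. Therefore $v\equiv cv_0\pmod{\mathcal O_{>0}M}$ for some $c\in\Bbbk^\times$. It follows that $\psi_Tv\equiv c\,\psi_Tv_0$ for all $T$, so the $\psi_Tv$ form a basis. $\square$

Each $f\in\widetilde{\mathbb S}_\lambda$ acts on $1_\lambda V_\lambda$ by a scalar $f(x)$, because it is symmetric in equal rows. The map $f\mapsto f(x)$ is injective over $\Bbbk$. By Lemma 6.2 and Proposition 7.2,
$$C^f_{ST}\ \text{ acts as }\ \begin{cases}\kappa f(x)\,\langle\psi_Tv,-\rangle\,\psi_Sv&\text{on }V_\lambda,\\0&\text{on }V_\mu\text{ for }\mu<\lambda.\end{cases}\tag{7.3}$$
Given a linear relation among the proposed basis elements, let it act on $V_\lambda$ for a minimal shape $\lambda$ that occurs in it. This shows that the elements are linearly independent over every field.

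### 7C. Counting

Consider the $\mathbb Q(q)$-span of all finite sequences of letters. The **shuffle product** $\mathbf i*\mathbf j$ is the sum of all shuffles of $\mathbf i$ and $\mathbf j$, where each inverted pair of letters $i,j$ contributes a factor $q^{-i\cdot j}$. Put
$$\Xi(i_1\cdots i_N)=\prod_k(1-q^{i_k\cdot i_k})^{-1}\ i_1*\cdots*i_N.$$
The linear map $\Xi$ takes concatenation to the shuffle product.

Let $(\mathbf i,\mathbf j)$ be the coefficient of $\mathbf j$ in $\Xi(\mathbf i)$. This defines a symmetric bilinear form. By the standard basis, $1_{\mathbf i}H1_{\mathbf j}$ has graded rank $(\mathbf i,\mathbf j)/(1-q^2)$, where the extra factor counts the powers of $t$.

For a shape or a piece $\lambda$, put
$$\chi_\lambda=\sum_Tq^{\deg T}\,\mathbf i(T),\qquad d_\lambda=\prod_{\text{pieces}}(1-q^{\deg x})^{-1},$$
and write $\chi_\lambda(\mathbf i)$ for the coefficient of $\mathbf i$ in $\chi_\lambda$. Then $\chi_\lambda$ is the shuffle product of the $\chi_\nu$ over the pieces $\nu$, taken in the order of $T^\lambda$. By Lemma 6.2, its largest word is $\mathbf i_\lambda$, with coefficient $p_\lambda$.

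For $\chi$ of weight $\beta$ and a solid letter $i$, put $[\chi,i]=\chi*i-q^{-i\cdot\beta}\,i*\chi$.

**Lemma 7.3.**

(a) *Let $\nu$ be a shifted diagram. If adding a node of residue $i$ gives a shifted diagram $\nu'$, then $[\chi_\nu,i]=(1-q^{i\cdot i})\chi_{\nu'}$. If no such node can be added, then $[\chi_\nu,i]=0$.*

(b) *Suppose that appending $i$ to a row $\nu$ gives a row $\nu'$. Then $[\chi_\nu,i]=(1-q^2)\chi_{\nu'}$ if $i$ is the second zero, and $[\chi_\nu,i]=(1-q^4)\chi_{\nu'}$ otherwise.*

*Proof.* For a sequence $\mathbf j$ of weight $\beta$, the definition gives
$$[\mathbf j,i]=q^{-i\cdot\beta}\sum_k(q^{n_k}-q^{-n_k})\ j_1\cdots j_k\,i\,j_{k+1}\cdots,\qquad n_k=i\cdot(j_1+\dots+j_k).\tag{7.4}$$

(a) Incomparable nodes have orthogonal residues, so all tableaux of $\nu$ have degree $0$. A shifted diagram has weight $\frac12\sum_j\pm\epsilon_j$, with a plus sign exactly when $j+1$ is a part. Hence $n_k=-\frac12i\cdot i$ if the first $k$ nodes have an addable $i$-node, $n_k=\frac12i\cdot i$ if they have a removable $i$-node, and $n_k=0$ otherwise.

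Suppose that an $i$-node $u\in\nu$ is addable to the first $k$ nodes of $T$, and that it occupies place $k'>k$. Moving $u$ to place $k+1$ gives a tableau $T'$ in which $u$ is removable from the first $k'$ nodes. The terms $(T,k)$ and $(T',k')$ of (7.4) have the same word and opposite coefficients. This pairing accounts for every removable node.

In the surviving terms, the addable node is not in $\nu$. They list each tableau of $\nu'$ exactly once, with coefficient $1-q^{i\cdot i}$.

(b) Here $\chi_\nu$ is a single word, multiplied by $1+q^{-2}$ if the row has two zeros. The nonempty prefixes have the weights $\epsilon_j-\epsilon_{j-1},\dots,\epsilon_j-\epsilon_0,\ \epsilon_j,\ \epsilon_j+\epsilon_0,\dots$.

Let $i\ge1$. Then $n_k=-2$ just before an occurrence of $i$ in $\nu'$, $n_k=2$ just after one, and $n_k=0$ otherwise. The two terms belonging to an earlier occurrence of $i$ cancel. The last term has coefficient $1-q^4$.

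Let $i=0$. The only nonzero $n_k$ is $-2$, just before the first zero. The coefficient is $1-q^4$ when we append the first zero. It is $q^{-2}-q^2=(1-q^2)(1+q^{-2})$ when we append the second. $\square$

**Proposition 7.4.** *For ordered words $\mathbf i,\mathbf j$ we have*
$$(\mathbf i,\mathbf j)=\sum_\lambda\frac{d_\lambda}{p_\lambda}\,\chi_\lambda(\mathbf i)\,\chi_\lambda(\mathbf j).$$

*Proof.* Build each piece one node at a time, in the order of $T^\lambda$. For a single node, let $\theta_\nu$ be its letter. When an $i$-node is added to a piece $\nu$ of weight $\beta$, put $\theta_{\nu'}=\theta_\nu i-q^{-i\cdot\beta}i\theta_\nu$, using concatenation. Let $\theta_\lambda$ be the concatenation of these elements over the pieces of $\lambda$.

Every added letter is larger than the first letter of its piece. Together with Lemma 7.3, this gives
$$\theta_\lambda=\mathbf i_\lambda+\text{larger words},\qquad\Xi(\theta_\lambda)=d_\lambda\chi_\lambda.$$
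Thus $(\theta_\lambda,\theta_\lambda)=d_\lambda p_\lambda$, and $(\theta_\lambda,\theta_\mu)=0$ for $\mu>\lambda$. By symmetry, the $\theta_\lambda$ are pairwise orthogonal.

Let $U_\ell$ be the span of the $\chi_\lambda$ in level $\ell$, for all $n$. We claim that $\Xi(\mathbf i)\in U_\ell$ for every ordered word $\mathbf i$.

For $\ell=0$ our form is Lusztig's form, with $v=q^{-1}$. Its rank in weight $\beta$ is the number of multisets of positive roots with sum $\beta$, by [Lu, Section 1.2 and Theorem 33.1.3] and the PBW theorem. This is the number of shapes, so $U_0$ is the whole image of $\Xi$ on solid sequences. In particular, $U_0*i\subseteq U_0$.

For $\ell>0$ we have $U_{\ell-1}*\mathsf r_\ell\subseteq U_\ell$. If $\nu$ is a shifted diagram of weight $\beta$ in component $\ell$, and $\chi\in U_{\ell-1}$, then
$$\chi*\chi_\nu*i=q^{-i\cdot\beta}(\chi*i)*\chi_\nu+\chi*[\chi_\nu,i].$$
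By induction and Lemma 7.3(a), $U_\ell*i\subseteq U_\ell$. The claim follows.

Now write $\Xi(\mathbf i)=\sum_\lambda c_\lambda\Xi(\theta_\lambda)$. Pairing with $\theta_\lambda$ gives $c_\lambda=\chi_\lambda(\mathbf i)/p_\lambda$. Taking the coefficient of $\mathbf j$ proves the formula. $\square$

### 7D. The cell axioms

*Proof of Theorem 6.3.* Axiom (C1) holds because $\deg\mathbf m_\lambda=D_\lambda$.

**(C2).** By (6.1) and $N_k\deg\xi_k=k\,\beta\cdot\beta$,
$$q^{D_\lambda}\operatorname{rk}_q\widetilde{\mathbb S}_\lambda=\frac{d_\lambda}{(1-q^2)\,p_\lambda}.$$
So Proposition 7.4 says that, in each degree, the number of proposed basis elements in $1_{\mathbf i}\widetilde A1_{\mathbf j}$ equals the rank. By Section 7B, they are linearly independent over every field. Their determinant with respect to the standard basis is therefore $\pm1$, and they form a $\mathbb Z$-basis.

**(C3).** Take $\Bbbk=\mathbb Q$ and work in a fixed weight. By (C2) and (7.3), $\widetilde A^{\ge\lambda}$ is the annihilator of $\bigoplus_{\mu<\lambda}V_\mu$, and $\widetilde A^{>\lambda}$ is the annihilator of $\bigoplus_{\mu\le\lambda}V_\mu$. So both are ideals, and their quotient embeds in $\operatorname{End}_K(V_\lambda)$.

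For $a\in\widetilde A$, write $a\psi_Sv=\sum_Ur_{US}\psi_Uv$ with $r_{US}\in K$. Expand $aC^1_{ST}$ in the basis and compare the actions on $V_\lambda$ using (7.3). This shows that each $r_{US}$ is the image of a unique element of $\widetilde{\mathbb S}_\lambda$, which does not depend on $f$ or $T$. The two sides of (C3) lie in $\widetilde A^{\ge\lambda}$ and act equally on $V_\lambda$, so they are congruent.

**(C4).** The element $(C^f_{ST})^\star$ factors through $1_\lambda$, so it lies in $\widetilde A^{\ge\lambda}$. It acts on $V_\lambda$ as the adjoint of (7.3), which is the action of $C^f_{TS}$.

**The cyclotomic quotient.** Shapes with a row are larger than shapes without one. So the basis elements whose shape has a row span the annihilator of the $V_\mu$ with $\mu$ rowless.

All words of such a module $V_\mu$ begin with a red letter. Hence this annihilator contains every $1_{\mathbf i}$ whose word begins with a solid letter. Conversely, each of these basis elements factors through such an idempotent, namely $1_\lambda$. They therefore span the ideal that defines the cyclotomic quotient.

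For a rowless shape, $G_\lambda$ is trivial, $\mathbf m_\lambda=1_\lambda$ and $\mathbb S_\lambda=R$. This gives the stated cellular basis of $\bar A$. $\square$

## 8. Table of notation

| Symbol | Meaning | Section |
|---|---|---|
| $H$, $\widetilde A$ | KLR algebra with red letters, and its truncation to ordered words | 3A |
| $A$, $\bar A$ | KLRW algebra and its cyclotomic quotient | 3A |
| $T^\lambda$, $\mathbf i_\lambda$, $G_\lambda$ | Initial tableau, its word, and its symmetry group | 6A |
| $\mathbb S_\lambda$, $y_\lambda$, $p_\lambda$ | Sandwiched algebra, dots, and degree polynomial of $G_\lambda$ | 6B |
| $\mathbf m_\lambda$, $C^f_{ST}$ | Middle diagram and basis elements | 6C |
| $V_\lambda$, $\chi_\lambda$ | Module on tableaux and its character | 7A, 7C |
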